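\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\check D}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Hypergeometric systems with $\lambda$-functions]{Hypergeometric systems with $\lambda$-functions\\ --- a classification ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the point configurations whose GKZ hypergeometric system, for some rational non-resonant parameter, uniformizes a bounded symmetric domain in its standard embedding. They are the joins of toric varieties of minimal degree, which give complex balls, and of toric del Pezzo varieties, which give domains of type IV. In particular, only finitely many such systems uniformize an irreducible domain of rank at least two. All of these are period equations of K3 surfaces, and all have single-valued inverses, which generalize the $\lambda_{K3}$-functions of Hosono, Lian and Yau. As an application, we determine in every dimension the double cover Calabi--Yau families which are uniformized in this way.
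\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ratio of two periods of the Legendre family takes values in the upper half plane, and its inverse is the elliptic $\lambda$-function. Two extensions of this picture to several variables are classical. The Lauricella systems $E(2,n)$ map configuration spaces of points on a line to complex balls \cite{DM}. The system $E(3,6)$ maps the configuration space of six lines in $\PP^2$ to a domain of type IV, by the periods of the K3 surfaces branched along the lines \cite{MSY}.

Hosono, Lian and Yau \cite{HLY} treated $E(3,6)$ as a GKZ system and expressed its toric coordinates by theta functions, which they called $\lambda_{K3}$-functions. They also proposed mirror pairs of double cover Calabi--Yau varieties in all dimensions. These were developed in \cite{HLLY}, and their periods satisfy non-resonant GKZ systems. One would like to know which of these families, and more generally which GKZ systems, have $\lambda$-functions. The question is a case of Gross's problem of realizing the canonical variations of Hodge structure on symmetric domains geometrically \cite{Gr}.

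The answer is known for hyperplane arrangements. Sasaki, Yamaguchi and Yoshida \cite{SYY} disproved the conjecture that the higher systems $E(k,n)$ map onto open sets of Grassmannians. Gerkmann, Sheng, van Straten and Zuo \cite{GSSZ}, and Sheng, Xu and Zuo \cite{SXZ}, disproved Dolgachev's related conjecture on double covers of $\PP^n$. These works concern the configuration of vertices of a product of two simplices. In this paper we treat arbitrary configurations.

Let $A\subset\ZZ^m$ be a homogeneous configuration, $X_A$ its projective toric variety, and $H_A(\beta)$ its GKZ system. The number of moduli of the system is $d=\operatorname{codim}X_A$. We say that $H_A(\beta)$ \emph{uniformizes} a bounded symmetric domain $D$ if the ratios of its solutions map onto an open subset of $D$ and the monodromy preserves $D$. Here $D$ lies in its compact dual, embedded in a projective space. The embedding is \emph{standard} if it is the minimal one on each irreducible factor of dimension at least two. Precise definitions are given in Section \ref{sec:gkz}.

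Two kinds of normal configurations will appear. We write $\rho$ for the primitive linear forms which define the facets of the cone over $A$.

\medskip
\noindent$\bullet$ \underline{Minimal degree}: $\deg X_A=d+1$. The variety $X_A$ is a rational normal scroll (possibly a curve) or the Veronese surface \cite{BN1}. The associated domain is the ball of dimension $d$, and the condition on the parameter is
\begin{equation}\label{eq:box}
0<\rho(\beta)<1\quad\text{for all }\rho .
\end{equation}

\noindent$\bullet$ \underline{Del Pezzo}: $\deg X_A=d+2$, and there is a lattice point $\omega$ with $\rho(\omega)=1$ for all $\rho$. These are among the $37$ polytopes listed by Batyrev and Juny \cite{BJ}, and $d\le 7$. The associated domain is of type $\mathrm{IV}_d$ (a disc if $d=1$, a bidisc if $d=2$), and the condition on the parameter is
\begin{equation}\label{eq:half}
\beta=\omega/2 .
\end{equation}

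\begin{thm}\label{thm:main}
Let $\beta\in\QQ^m$ be non-resonant, and suppose that $H_A(\beta)$ uniformizes a bounded symmetric domain $D$ in a standard embedding.
\begin{enumerate}
\item $A$ is a join of configurations, each of which is of minimal degree or del Pezzo, and $D$ is the product of the associated domains.
\item The parameter satisfies \eqref{eq:box} on each factor of minimal degree with $d\ge2$, and \eqref{eq:half} on each del Pezzo factor with $d\geq3$.
\end{enumerate}
Conversely, every such join uniformizes the product of the associated domains if $\beta$ is rational and satisfies \eqref{eq:box}, respectively \eqref{eq:half}, on each factor.
\end{thm}

Thus only finitely many pairs $(A,\beta)$ uniformize an irreducible domain of rank at least two in its standard embedding. The next result shows that all of them have $\lambda$-functions.

\begin{thm}\label{thm:lambda}
Let $A$ be del Pezzo. The solutions of $H_A(\omega/2)$ are the periods of a family of K3 surfaces, and the monodromy group $\Gamma$ is arithmetic. The toric coordinates $z_1,\dots,z_d$ are single-valued meromorphic functions on $D$, and they generate the function field of $\Gamma\backslash D$.
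\end{thm}

For the double cover families we obtain the following (see Section \ref{sec:double} for the setting).

\begin{thm}\label{thm:double}
The periods of the double cover family of a nef-partition uniformize a bounded symmetric domain in a standard embedding if and only if the nef-partition is a product of nef-partitions of dimensions one and two.
\end{thm}

The proof of Theorem \ref{thm:main} has three steps. Hodge theory forces $A$ to be normal, and then the fundamental forms of the solution map are given by an Artinian reduction of the toric ring. Next, the linear syzygies of this ring show that a factor of $D$ of dimension at least two comes from a join factor of $A$. Finally, the fundamental forms do not depend on $\beta$. A rigidity theorem of Hwang and Yamaguchi \cite{HY} therefore lets us move $\beta$ to a general value, where the monodromy is too large. Rigidity of this kind was first applied to hypergeometric systems in \cite{SYY}, and Robles \cite{Ro} applied it to variations of Calabi--Yau type.

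We do not treat resonant parameters, and we do not solve Gross's problem for arbitrary Calabi--Yau manifolds. For embeddings which are not standard we prove only that an irreducible $D$ is a ball or of type IV (Remark \ref{rem:any}).

The paper is arranged as follows. Section \ref{sec:gkz} collects the facts we use on GKZ systems and symmetric spaces. Section \ref{sec:hodge} proves normality and the converse part of Theorem \ref{thm:main}. Section \ref{sec:syz} studies the syzygies, and Section \ref{sec:class} completes the classification. Theorems \ref{thm:lambda} and \ref{thm:double} are proved in Sections \ref{sec:lambda} and \ref{sec:double}. Appendix \ref{app} derives the description of the Hodge filtration from Batyrev's results.

\section{GKZ systems and their Schwarz maps}\label{sec:gkz}

\subsection{GKZ systems}
A \emph{configuration} is a finite set $A$ which generates $\ZZ^m$ and on which some linear form $\deg$ equals $1$. We always assume that $A$ is not a pyramid, that is, each $a\in A$ lies in the linear span of the others. An apex would only multiply all solutions by a power of one variable. Put $d=|A|-m$ and $C=\mathbb R_{\ge0}A$.

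We call $A$ \emph{normal} if $\NN A=C\cap\ZZ^m$. We call $A$ the \emph{join} of $A'$ and $A''$ if $A=A'\sqcup A''$ and $\ZZ^m=\ZZ A'\oplus\ZZ A''$. It is \emph{indecomposable} if it is not the join of two non-empty subsets.

Let $P=\CC[\xi_a\mid a\in A]$, and let $I\subset P$ be the toric ideal, so that $P/I=\CC[\NN A]$. It is a prime ideal containing no linear form. The system $H_A(\beta)$ consists of the equations
\[
q(\partial)\Phi=0\quad(q\in I),\qquad \sum_{a\in A}a\,x_a\frac{\partial\Phi}{\partial x_a}=-\beta\,\Phi .
\]
The parameter $\beta\in\CC^m$ is \emph{non-resonant} if $\rho(\beta)\notin\ZZ$ for all facet forms $\rho$ of $C$. All parameters below are non-resonant.

Let $U\subset(\CC^*)^A$ be the complement of the zero locus of the principal $A$-determinant. The torus $\TT=(\CC^*)^m$ acts freely on $U$. The \emph{toric coordinates} $z_1,\dots,z_d$ on $U/\TT$ are a basis of the invariant Laurent monomials. For $x\in U$ we call the linear forms
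\[
\sum_a h(a)\,x_a\xi_a\in P_1\qquad(h\in(\CC^m)^*)
\]
the \emph{Euler forms}. Let $\Lambda\subset\CC^A$ be their common zero space, and put
\[
T=\Lambda^*=P_1/(\text{Euler forms}),\qquad R_x=P/(I+(\text{Euler forms})).
\]
Then $T$ is the tangent space of $U/\TT$, and $R_x$ is a graded quotient of $\Sym T$.

We use the following standard facts \cite{GKZ1,GKZ2,Ad,SST}.
\begin{enumerate}
\item[(G1)] The $\mathcal D$-module of $H_A(\beta)$ is regular holonomic and simple, and it depends only on $\beta$ modulo $\ZZ^m$ up to isomorphism. On $U$ it is an irreducible connection $\cV_\beta$ of rank $r=\deg X_A$.
\item[(G2)] If $A$ is normal, a basis of the Euler forms is a regular sequence on $P/I$. The associated graded of the order filtration of $\cV_\beta$ then has fiber $R_x$, for every $\beta$. The Hilbert function of $R_x$ is the $h^*$-vector of $\operatorname{conv}A$.
\item[(G3)] The conormal variety of the cone over the dual variety $X_A^\vee$ has multiplicity one in the characteristic cycle. By (G1), if $X_A^\vee$ is a hypersurface, the local monodromy $g$ around it satisfies $\rk(g-1)=1$.
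\end{enumerate}

\subsection{Schwarz maps}
Let $\Sol(\beta)$ be the space of solutions on the universal cover $\widetilde U$. A basis of it defines the \emph{Schwarz map}
\[
\cS_\beta=[\Phi_1:\dots:\Phi_r]\colon\ \widetilde U\dashrightarrow\PP^{r-1}.
\]
It records the position of the cyclic generator of $\cV_\beta$ in a flat frame.

Let $D$ be a bounded symmetric domain, and let $\cD=\prod\cD_i$ be its compact dual, with irreducible factors of dimensions $d_i$. We embed $\cD$ by the complete linear system of $\mathcal O(k_1,k_2,\dots)$ with all $k_i\geq1$. The embedding is \emph{standard} if $k_i=1$ whenever $d_i\ge2$.

\begin{defn}
The system $H_A(\beta)$ is \emph{modelled on} $\cD\subset\PP^{r-1}$ if, for a suitable basis of solutions, $\cS_\beta$ maps a neighborhood of a general point onto an open subset of $\cD$. It \emph{uniformizes} $D$ if moreover $\cS_\beta$ takes values in $D$ over a dense Zariski open subset of $U$, and the monodromy preserves $D$.
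\end{defn}

We do not require the monodromy to be discrete.

For example, $E(k,n)$ corresponds to the Segre variety $\PP^{k-1}\times\PP^{n-k-1}$. This has minimal degree if $k=2$ or $k=n-2$, and it is del Pezzo if $(k,n)=(3,6)$. The Legendre family and the six-lines family are the cases $\PP^1\times\PP^1$ and $\PP^2\times\PP^2$, with $\rho(\beta)=\frac12$ for all $\rho$.

\begin{lem}\label{lem:join}
Let a normal configuration $A$ be the join of $A'$ and $A''$. If $H_A(\beta',\beta'')$ is modelled on $\cD$, then $\cD$ is a Segre product $\cD'\times\cD''$, and $H_{A'}(\beta')$ and $H_{A''}(\beta'')$ are modelled on $\cD'$ and $\cD''$.
\end{lem}

\begin{proof}
The solution space is the tensor product of the two solution spaces. Hence $\cD$ is the Segre product of the Zariski closures of the two images. By dimension, each image is open in its closure. The two projections of $\cD$ have connected fibers, so they are equivariant under $\operatorname{Aut}(\cD)^\circ$ by Blanchard's lemma. They are therefore the projections to complementary sets of irreducible factors.
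\end{proof}

\subsection{Fundamental forms}
At a general point of a submanifold of projective space, the associated graded of the osculating filtration is a graded quotient of the symmetric algebra of the tangent space. We call it the \emph{fundamental algebra}. It is dual to the system of fundamental forms. If $A$ is normal, then by (G2) the map $\cS_\beta$ is an immersion modulo $\TT$, and its fundamental algebra is $R_x$.

For a standard embedding, the fundamental algebra of $\cD$ is $\bigotimes R_i$, where $R_i$ is as follows. Write $T_i$ for the tangent space of $\cD_i$.
\begin{enumerate}
\item[(S1)] If $d_i=1$, then $R_i=\CC[t]/(t^{k_i+1})$.
\item[(S2)] If $d_i\ge2$, let $\mathcal C_i\subset T_i$ be the cone of directions of the lines through the base point. It is irreducible, has dimension at least two and spans $T_i$. Then $R_i=\Sym T_i/(E_i)$, where $E_i=\operatorname{span}\{v^2\mid v\in\mathcal C_i\}$.
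\end{enumerate}
Statement (S2) is the dual form of two results in \cite{LM}: the second fundamental form consists of the quadrics vanishing on $\mathcal C_i$, and the higher fundamental forms are its prolongations.

\begin{thm}[Hwang--Yamaguchi {\cite[Theorem 1]{HY}}]\label{thm:HY}
Let $\cD\subset\PP^{r-1}$ be an equivariantly embedded compact Hermitian symmetric space with no projective space or quadric as a factor. Suppose that a complex submanifold of $\PP^{r-1}$ has, at a general point, fundamental forms isomorphic to those of $\cD$. Then it is projectively equivalent to an open subset of $\cD$.
\end{thm}

\section{The Hodge filtration}\label{sec:hodge}

In this section $\beta$ is rational. Consider the $\CC[\NN A]$-module
\[
M_\beta=\bigoplus_{u\in C\cap(\beta+\ZZ^m)}\CC\,t^u ,
\]
graded by $\deg u$. The following consequence of \cite{Ba} is explained in Appendix \ref{app}.

\begin{prop}\label{prop:hodge}
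The connection $\cV_\beta$ underlies a polarized complex variation of Hodge structure with the following properties.
\begin{enumerate}
\item The associated graded of the Hodge filtration has fiber $M_\beta/(\text{Euler forms})M_\beta$, and $\partial/\partial x_a$ acts on it by $t^a$. The lowest degree corresponds to the smallest step of the filtration.
\item The class of $t^u$ is represented by a section which satisfies $H_A(u)$.
\item The complex conjugate local system is that of $\cV_{-\beta}$. If $2\beta\in\ZZ^m$, the variation is defined over $\QQ$.
\end{enumerate}
\end{prop}

An irreducible local system on a smooth quasi-projective variety carries at most one polarizable complex variation of Hodge structure, up to a shift of the bigrading \cite[Proposition 1.13]{De}. We refer to this as the uniqueness of the Hodge filtration.

\begin{prop}\label{prop:normal}
Suppose that $H_A(\beta)$ uniformizes $D$, in any equivariant embedding. Then $A$ is normal. Moreover there is $\beta_0\in\beta+\ZZ^m$ which satisfies \eqref{eq:box} and has the same Schwarz map as $\beta$.
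\end{prop}

\begin{proof}
The real Lie algebra of $\operatorname{Aut}(D)$ preserves a Hermitian form on $\CC^r$, unique up to a scalar. We take it to be positive on the lines belonging to $D$. It polarizes the osculating filtrations at the points of $D$, giving the usual homogeneous variation of Hodge structure.

A monodromy transformation preserves $D$, so it multiplies this form by a positive constant. By Proposition \ref{prop:hodge} its determinant has absolute value one, so the constant is $1$. Thus $\cS_\beta$ pulls the homogeneous variation back to a polarized variation on $\cV_\beta$, over a Zariski open subset of $U$. Its smallest step is the line spanned by the cyclic generator. Since $\cS_\beta$ has open image, this line generates the associated graded at a general point.

By uniqueness, this is the variation of Proposition \ref{prop:hodge}. The graded Nakayama lemma shows that $M_\beta$ is cyclic. So for some $\beta_0$,
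\[
C\cap(\beta+\ZZ^m)=\beta_0+\NN A .
\]
By Proposition \ref{prop:hodge}(2), the parameters $\beta$ and $\beta_0$ have the same Schwarz map. If $v\in C\cap\ZZ^m$, then $\beta_0+v\in C$, hence $v\in\NN A$. So $A$ is normal.

For a facet form $\rho$, choose $v\in\ZZ^m$ with $\rho(v)=-1$ on which all the other facet forms are positive. Since $v\notin\NN A$, we have $\beta_0+v\notin C$. Therefore $\rho(\beta_0)<1$. Finally $\rho(\beta_0)>0$, by non-resonance.
\end{proof}

\begin{prop}\label{prop:converse}
If $A$ has minimal degree and $\beta$ satisfies \eqref{eq:box}, then $H_A(\beta)$ uniformizes the ball of dimension $d$. If $A$ is del Pezzo, then $H_A(\omega/2)$ uniformizes the domain of type $\mathrm{IV}_d$.
\end{prop}

\begin{proof}
In both cases $A$ is normal and \eqref{eq:box} holds, so $M_\beta=t^\beta\,\CC[\NN A]$. The Hodge numbers are therefore the Hilbert function of $R_x$, and $\cS_\beta$ is given by the smallest step of the Hodge filtration.

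In the first case the Hodge numbers are $(1,d)$, and $\cS_\beta$ is the period map to the ball. In the second case they are $(1,d,1)$ and the variation is defined over $\QQ$, so $\cS_\beta$ is the period map to a domain of type IV. In both cases it has rank $d$ by (G2).
\end{proof}

The Schwarz map of a join is a Segre product, so this proves the converse part of Theorem \ref{thm:main}.

\section{Quadratic relations and their syzygies}\label{sec:syz}

In this section $A$ is normal, $\beta\in\CC^m$, and $H_A(\beta)$ is modelled on $\cD$ in a standard embedding. We fix a general point $x\in U$. Then $T=\bigoplus T_i$ and $R_x=\bigotimes R_i$.

\subsection{Linear syzygies}
The quadratic relations of $R_x$ form the space $\bigoplus E_i$. Here, for $d_i=1$, we put $E_i=\Sym^2T_i$ if $k_i=1$, and $E_i=0$ otherwise. By considering multidegrees, we see that the space of linear syzygies among these quadrics is $\bigoplus\overline Z_i$, where
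\[
\overline Z_i=\ker(T_i\otimes E_i\to\Sym^3T_i).
\]
It is zero if $d_i=1$.

\begin{lem}\label{lem:corank}
Let $d_i\ge2$ and $0\neq y\in T_i^*$. Then $(y\otimes1)(\overline Z_i)$ is the hyperplane $\{q\in E_i\mid q(y)=0\}$.
\end{lem}

\begin{proof}
It is clearly contained in this hyperplane. Let $\varphi\in E_i^*$ vanish on it. Then $y\otimes\varphi$ factors through $\Sym^3T_i$. So there is a symmetric trilinear form $F$ with
\[
F(w,v,v)=y(w)\,\varphi(v^2)\qquad(w\in T_i,\ v\in\mathcal C_i).
\]
Along $\mathcal C_i$ the cubic $F(v)=F(v,v,v)$ satisfies $F=y\,\varphi(v^2)$ and $dF=3\varphi(v^2)\,dy$. Hence $d(F/y^3)=0$ there. As $\mathcal C_i$ is irreducible and spans $T_i$, we get $\varphi(v^2)=c\,y(v)^2$ for a constant $c$. Thus $\varphi$ is a multiple of evaluation at $y$.
\end{proof}

By (G2), a minimal free resolution of $P/I$ restricts on $\Lambda$ to one of $R_x$. Restriction therefore identifies
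\[
I_2=\bigoplus E_i,\qquad Z:=\ker(P_1\otimes I_2\to P_3)=\bigoplus Z_i,
\]
where $Z_i$ corresponds to $\overline Z_i$. From now on we regard $E_i$ as a subspace of $I_2$.

Choose a basis $(q_k)$ of $I_2$ adapted to this decomposition. Let $\sum\ell_k\otimes q_k\in Z$ and $\eta\in\CC^A$. We differentiate the identity $\sum\ell_kq_k=0$ in the direction $\eta$ and restrict it to $\Lambda$. This gives
\begin{equation}\label{eq:polar}
\sum_k\ell_k(\eta)\,q_k|_\Lambda=-\sum_k\ell_k|_\Lambda\cdot(\partial_\eta q_k)|_\Lambda .
\end{equation}

\begin{lem}\label{lem:lift}
Let $d_i\geq2$.
\begin{enumerate}
\item We have $Z_i\subset P_1\otimes E_i$.
\item Let $\psi\colon E_i\to P$ be linear, with $\sum\ell_k\psi(q_k)=0$ for every $\sum\ell_k\otimes q_k\in Z_i$. Then $\psi$ is multiplication by a polynomial.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For an element of $Z_i$, the right side of \eqref{eq:polar} lies in $T_i\cdot T$. This space meets $\bigoplus E_j$ in $E_i$. Hence $\ell_k(\eta)=0$ for all $\eta$ whenever $q_k\notin E_i$.

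(2) By Lemma \ref{lem:corank}, the matrix of the syzygies in $Z_i$ has rank $\dim E_i-1$ at some point of $\Lambda$. Its kernel over the fraction field of $P$ is therefore spanned by $(q_k)$. So $\psi$ is multiplication by a rational function. The non-zero elements of $I_2$ are irreducible, and $\dim E_i\ge2$. Hence the elements of $E_i$ have no common factor, and the rational function is a polynomial.
\end{proof}

\subsection{Splitting the configuration}
A priori the decomposition of $I_2$ depends on $x$. The next proposition shows that it comes from $A$.

\begin{prop}\label{prop:split}
Suppose that $A$ is indecomposable and that $d_i\geq2$ for some $i$. Then $\cD=\cD_i$, and the coefficients $\ell_k$ of the elements of $Z$ span $P_1$.
\end{prop}

\begin{proof}
\emph{Step 1: $E_i$ is stable under $\TT$.} Let $p\colon I_2\to E_i$ be the projection. By Lemma \ref{lem:lift}(1), the map $1\otimes p$ preserves $Z$. The torus $\TT$ acts on $P$ and preserves $I_2$ and $Z$. So $1\otimes tpt^{-1}$ also preserves $Z$ for $t\in\TT$.

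By Lemma \ref{lem:lift}(2), the map $tpt^{-1}$ acts on $E_i$ by a scalar. This scalar is $0$ or $1$, since the map is idempotent. It is $1$ because $\TT$ is connected. Thus $E_i\subset tE_i$, and equality follows by dimension.

\emph{Step 2: the variables of $E_i$.} The space $Z_i=Z\cap(P_1\otimes E_i)$ is now $\TT$-stable. So is the span $W\subset P_1$ of its coefficients. The variables have distinct weights, so $W$ is spanned by the $\xi_a$ with $a$ in a non-empty subset $B\subset A$.

For $a\notin B$, the map $\partial/\partial\xi_a\colon E_i\to P$ satisfies the hypothesis of Lemma \ref{lem:lift}(2). It lowers degrees, so it is zero. Hence $E_i\subset\Sym^2W$. Restriction to $\Lambda$ maps $W$ into $T_i$, because $\overline Z_i\subset T_i\otimes E_i$. It maps $W$ onto $T_i$, because $E_i\subset\Sym^2W$ and $\mathcal C_i$ spans $T_i$.

\emph{Step 3: a dimension count.} The quadrics of $E_i$ define a cone in $W^*=\CC^B$. It meets the subspace $T_i^*$ only at the origin, so its dimension is at most $|B|-d_i$. It contains the points $(t^a)_{a\in B}$ for $t\in\TT$. Hence
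\[
\rk B\le|B|-d_i .
\]
On the other hand, the kernel of $W\to T_i$ consists of the Euler forms for which $h$ vanishes on $A\setminus B$. Hence
\[
|B|-d_i=m-\rk(A\setminus B).
\]
Together these give $\rk B+\rk(A\setminus B)\le m$. As $A$ generates $\ZZ^m$, it is the join of $B$ and $A\setminus B$. So $B=A$, which gives $W=P_1$ and $T=T_i$.
\end{proof}

\subsection{Recovering the parameter}

\begin{prop}\label{prop:param}
In the situation of Proposition \ref{prop:split}, suppose that $\cS_{\beta'}$ and $\cS_\beta$ agree up to a projective transformation. Then $\beta'=\beta$.
\end{prop}

\begin{proof}
Near a general point $x$ we have $\Sol(\beta')=u\cdot\Sol(\beta)$ for a holomorphic function $u$. Put $\eta=(\partial u/\partial x_a)_a$. For $q\in I_2$ and $\Phi\in\Sol(\beta)$, the Leibniz rule gives
\[
0=q(\partial)(u\Phi)=(\partial_\eta q)(\partial)\,\Phi+(q(\partial)u)\,\Phi .
\]
This is a first order equation satisfied by all of $\Sol(\beta)$. By (G2) its symbol $\partial_\eta q$ vanishes on $\Lambda$.

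Now \eqref{eq:polar} shows that $\ell_k(\eta)=0$ for all coefficients of all elements of $Z$. These span $P_1$, so $\eta=0$. Thus $u$ is constant, and the Euler equations give $\beta'=\beta$.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{Irreducible spaces}

\begin{prop}\label{prop:irr}
Let $A$ be normal, and let $H_A(\beta)$ be modelled on an irreducible $\cD$, in any equivariant embedding. Then $\cD$ is a projective space or a quadric.
\end{prop}

\begin{proof}
Suppose not. The algebra $R_x$ does not depend on the parameter. By Theorem \ref{thm:HY}, the system $H_A(\beta')$ is modelled on $\cD$ for every $\beta'$. Its projective monodromy then lies in $\operatorname{Aut}(\cD)$. The rank of this group is less than $d=\dim\cD$, as the list of irreducible spaces shows:
\[
\begin{array}{c|ccccc}
\cD & Gr(p,p+q) & LG(n,2n) & OG(n,2n) & E_6 & E_7\\\hline
\text{rank} & p+q-1 & n & n & 6 & 7\\
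d & pq & n(n+1)/2 & n(n-1)/2 & 16 & 27
\end{array}
\]
Here $p,q\ge2$, while $n\geq3$ for $LG$ and $n\ge5$ for $OG$. We show that for very general $\beta'$ the Zariski closure of the projective monodromy contains a torus of dimension $d$.

Choose a regular triangulation of $A$ in which every point of $A$ is a vertex. For a maximal simplex $\sigma$, let $\gamma_\sigma\in\CC^A$ be the vector supported on $\sigma$ with $\sum_a(\gamma_\sigma)_a\,a=-\beta'$. The $\Gamma$-series of the triangulation form a basis of solutions \cite{GKZ1}. Each is $x^\gamma$ times a Laurent series, where $\gamma\in\gamma_\sigma+\QQ^A$ for some $\sigma$, and every $\sigma$ occurs. They converge on an open subset of $U$ which is invariant under the compact torus $(S^1)^A$.

The loops in this torus act diagonally. The dimension of the Zariski closure of their projective image is the dimension of the $\QQ$-span of the $\gamma_\sigma-\gamma_{\sigma'}$ in $\CC^A/\QQ^A$.

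If $\sigma$ and $\sigma'$ share a facet, then $\gamma_\sigma-\gamma_{\sigma'}=h(\beta')\,l$. Here $l\in\ZZ^A$ is the linear relation among the points of $\sigma\cup\sigma'$, and $h$ is a non-zero rational linear form. These relations $l$ span all relations of $A$ over $\QQ$. Indeed, a function on $A$ orthogonal to all of them extends to a piecewise linear function which bends along no wall, so it is linear.

Choose $d$ independent relations among them. For very general $\beta'$ the corresponding numbers $h(\beta')$ are irrational. So the $d$ differences are independent in $\CC^A/\QQ^A$. This is the desired contradiction.
\end{proof}

\begin{rem}\label{rem:any}
Together with Proposition \ref{prop:normal}, this gives a statement for arbitrary $A$, rational $\beta$ and any equivariant embedding: an irreducible domain uniformized by $H_A(\beta)$ is a ball or of type IV.
\end{rem}

\subsection{Products of projective lines}
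If all $d_i=1$ there are no linear syzygies, and we use the discriminant instead.

We need a theorem of Furukawa and Ito \cite[Theorem 1.3]{FI}. It says that if $X_A^\vee$ is not a hypersurface, then there is a partition $A=A_0\sqcup\dots\sqcup A_s$ into non-empty sets with two properties:
\begin{enumerate}
\item[(a)] The indicator function of each $A_j$ is the restriction of a linear form.
\item[(b)] Put $L_j=\operatorname{span}(A_j-A_j)$ and $L=\sum L_j$. There is a quotient map $\pi$ of $L$, with kernel of dimension $c<s$, such that $\pi(L)=\bigoplus\pi(L_j)$.
\end{enumerate}

\begin{lem}\label{lem:ci}
If $A$ is indecomposable and $I$ is a complete intersection, then $X_A^\vee$ is a hypersurface.
\end{lem}

\begin{proof}
Suppose not, and take a partition as above. Choose binomial generators $q_1,\dots,q_d$ of $I$. Let $n_j$ be the number of them which involve a variable from $A_j$. By (a), both monomials of such a generator involve $A_j$.

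The set $A\setminus A_j$ is a face. So setting the variables of $A_j$ to zero maps $I$ onto the toric ideal of $A\setminus A_j$. That ideal is therefore generated by the other $d-n_j$ binomials, which form a regular sequence. Comparing codimensions, we get
\[
d=|A|-(s+1)-\dim L,\qquad d-n_j=|A|-|A_j|-s-\dim\sum_{i\neq j}L_i .
\]
By (b), it follows that $n_j\le|A_j|-1-\dim\pi(L_j)$. Summing over $j$ gives
\[
\sum_j n_j\le d+c<d+s .
\]

Consider the bipartite incidence graph of the $d$ generators and the $s+1$ parts. It has fewer than $d+s$ edges, so it is disconnected. Hence $A=A'\sqcup A''$ with both parts non-empty, in such a way that each generator involves only one of them. The exponent vectors of the generators generate the lattice of relations of $A$. So $A$ is the join of $A'$ and $A''$, a contradiction.
\end{proof}

\begin{prop}\label{prop:discs}
Let $A$ be normal and indecomposable, and let $H_A(\beta)$ be modelled on $\cD=(\PP^1)^d$. Then $\cD$ is a line, a conic or a quadric surface.
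\end{prop}

\begin{proof}
By (S1), the algebra $R_x$ is a complete intersection, and hence so is $I$. By Lemma \ref{lem:ci} and (G3), there is a monodromy transformation $g$ with $\rk(g-1)=1$. It induces a non-trivial automorphism of $\cD$ whose fixed scheme contains a hyperplane section.

A non-trivial automorphism of $(\PP^1)^d$ which fixes a divisor pointwise is of one of two kinds. Either it acts on a single factor, and its fixed scheme has class $(2,0,\dots,0)$. Or it exchanges two factors and acts trivially on the others, and its fixed scheme has class $(1,1,0,\dots,0)$. All $k_i$ are positive. So either $d=1$ and $k_1\le2$, or $d=2$ and $k_1=k_2=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:normal}, the configuration $A$ is normal, and $\beta$ has the same Schwarz map as a parameter $\beta_0$ satisfying \eqref{eq:box}. Decompose $A$ as a join of indecomposable configurations. By Lemma \ref{lem:join}, each factor is modelled on a product of some of the $\cD_i$. By freezing the variables of the other factors, we see that $\beta$ and $\beta_0$ have the same Schwarz map on each factor. So we may assume that $A$ is indecomposable.

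By Propositions \ref{prop:split}, \ref{prop:irr} and \ref{prop:discs}, either $\cD=\PP^{r-1}$, or $\cD$ is a quadric hypersurface in $\PP^{r-1}$. The $h^*$-vector of $A$ is $(1,d)$ in the first case, so $A$ has minimal degree. In the second case it is $(1,d,1)$. It is symmetric, so the cone $C$ is Gorenstein and $A$ is del Pezzo. This proves (1).

For (2), the space $\cD$ is irreducible of dimension at least two. Proposition \ref{prop:param} gives $\beta=\beta_0$, which settles the case of minimal degree.

In the del Pezzo case the monodromy preserves a non-degenerate quadratic form up to a character $\chi$. The determinants have absolute value one, so $\chi$ is unitary. The polarization identifies the dual of $\cV_\beta$ with $\cV_{-\beta}$. Hence
\[
\cV_\beta\simeq\cV_{-\beta}\otimes\chi .
\]
By uniqueness, this isomorphism matches the smallest steps of the Hodge filtrations. Both $\beta$ and $\omega-\beta$ satisfy \eqref{eq:box}. As in the proof of Proposition \ref{prop:converse}, these two steps therefore define the Schwarz maps $\cS_\beta$ and $\cS_{\omega-\beta}$. Proposition \ref{prop:param} gives $\beta=\omega-\beta$.

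The converse was proved in Section \ref{sec:hodge}. \qed

\section{The $\lambda_{K3}$-functions of del Pezzo configurations}\label{sec:lambda}

\subsection{The K3 surfaces}
By \cite{BJ}, a del Pezzo configuration is of one of the following two kinds.

\smallskip
\noindent\textbf{(i)} There is a Minkowski decomposition $\Delta=\Delta_1+\dots+\Delta_s$ of a reflexive polygon, and $A=\bigsqcup_j(\Delta_j\cap\ZZ^2)\times\{e_j\}$. A point $x\in U$ gives Laurent polynomials $f_j$ with Newton polytopes $\Delta_j$. Let $S$ be the minimal resolution of the toric surface of $\Delta$. Let $B\subset S$ be the union of the toric boundary and the curves $\{f_j=0\}$. We put
\[
\Omega=\frac{1}{\sqrt{f_1\cdots f_s}}\,\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}.
\]

\noindent\textbf{(ii)} $A$ is the set of quadratic monomials in $t_0,\dots,t_3$. A point $x\in U$ gives a smooth quadric $S=\{f=0\}\subset\PP^3$. Let $B\subset S$ be the union of the four coordinate plane sections. We put
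\[
\Omega=\frac1{\sqrt{t_0t_1t_2t_3}}\operatorname{Res}\frac{\sum_i(-1)^it_i\,dt_0\wedge\dots\widehat{dt_i}\dots\wedge dt_3}{f}.
\]

In both cases $B\in|-2K_S|$ has simple normal crossings. The minimal resolutions $Y_x$ of the double covers branched along $B$ form a smooth projective family of K3 surfaces over $U$, and $\Omega$ is the holomorphic two-form. Some examples are listed below.
\[
\begin{array}{c|c|l}
X_A & d & \text{branch curve}\\\hline
\PP^2\times\PP^2 & 4 & \text{six lines in }\PP^2\\
\PP^1\times\PP^1\times\PP^1 & 4 & \text{four rulings and two $(1,1)$-curves in }\PP^1\times\PP^1\\
v_2(\PP^3) & 6 & \text{four conics on a quadric}\\
v_3(\PP^2) & 7 & \text{a cubic and three lines in }\PP^2
\end{array}
\]

\subsection{Proof of Theorem \ref{thm:lambda}}
Let $Y_x^\circ$ be the part of $Y_x$ over $S\setminus B$. Differentiation of $\Omega$ shows that its class in $H^2(Y_x^\circ)$ satisfies $H_A(\omega/2)$. The curves removed from $Y_x$ are invariant under the covering involution. So the anti-invariant part of $H^2(Y_x)$ injects into $H^2(Y_x^\circ)$, and all periods of $\Omega$ satisfy the system. They span a non-zero monodromy invariant space, which is all of $\Sol(\omega/2)$ by (G1). Thus the Schwarz map is the period map.

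The induced map from $U/\TT$ to an arithmetic quotient of $D$ is algebraic by Borel's theorem \cite{Bo}. It is dominant by Proposition \ref{prop:converse}. Hence $\Gamma$ has finite index in the arithmetic group.

We claim that $U/\TT\to\Gamma\backslash D$ is injective. Suppose that $x$ and $x'$ have the same image. Then parallel transport along a suitable path is a Hodge isometry $H^2(Y_x,\ZZ)\to H^2(Y_{x'},\ZZ)$. It preserves an ample class. By the Torelli theorem for K3 surfaces, it is induced by a unique isomorphism, which commutes with the involutions.

This isomorphism matches the exceptional curves, because a $(-2)$-curve is determined by its class. It also matches each component of the ramification curve with its transport, because all of these components except at most one are $(-2)$-curves. It therefore descends to an isomorphism of the pairs $(S,B)$.

In case (i) the latter preserves every toric divisor. So it is given by an element of the torus, and it takes $\{f_j=0\}$ to $\{f_j'=0\}$ for each $j$. In case (ii) it is a projective transformation preserving each coordinate plane, so it is diagonal. In both cases $x'\in\TT x$, which proves the claim.

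Hence $U/\TT\to\Gamma\backslash D$ is birational, and the theorem follows. \qed

\medskip
For $\PP^2\times\PP^2$ the functions $z_k$ are, up to a monomial change of coordinates, the $\lambda_{K3}$-functions of \cite{HLY}.

\section{Double cover Calabi--Yau varieties}\label{sec:double}

Let $\Delta=\Delta_1+\dots+\Delta_s$ be a nef-partition of a reflexive polytope in $\mathbb R^n$, with $0\in\Delta_j\neq\{0\}$. We assume that the lattice points of the $\Delta_j$ generate $\ZZ^n$. The associated double cover family \cite{HLLY} is given over the torus by
\[
w^2=f_1\cdots f_s,
\]
where $f_j$ is a general Laurent polynomial with Newton polytope $\Delta_j$. Put
\[
A=\bigsqcup_j(\Delta_j\cap\ZZ^n)\times\{e_j\}\subset\ZZ^n\oplus\ZZ^s,\qquad\omega=(0,e_1+\dots+e_s).
\]
By \cite[Theorem 2.6]{BN2}, we have $\rho(\omega)=1$ for all facet forms, and the $h^*$-polynomial of $\operatorname{conv}A$ has degree $n$. The periods of $w^{-1}\bigwedge_i dt_i/t_i$ are the solutions of the non-resonant system $H_A(\omega/2)$.

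We call the nef-partition a \emph{product} if $\ZZ^n=\bigoplus N_i$ and each $\Delta_j$ lies in one of the spaces $N_i\otimes\mathbb R$.

\begin{lem}\label{lem:product}
Join decompositions of $A$ correspond to product decompositions of the nef-partition. In particular, $A$ is not a pyramid.
\end{lem}

\begin{proof}
A product clearly gives a join. Conversely, let $A$ be the join of the sets $A^{(i)}$, and write $\omega=\sum\omega^{(i)}$ accordingly. Each $\omega^{(i)}$ is a lattice point in the relative interior of the cone over $A^{(i)}$.

The coordinate $e_j^*$ is non-negative on $A$. So $e_j^*(\omega^{(i)})$ is a non-negative integer, and it is positive if $A^{(i)}$ meets $\Delta_j\times\{e_j\}$. Since $e_j^*(\omega)=1$, this happens for exactly one $i$. As $(0,e_j)\in A$, the lattice $\ZZ A^{(i)}$ is the direct sum of a sublattice $N_i\subset\ZZ^n$ and of the corresponding $\ZZ e_j$. Hence $\ZZ^n=\bigoplus N_i$.

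An apex of a pyramid would be a join factor with one point, and so would give $\Delta_j=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Suppose that the periods uniformize a domain in a standard embedding. By Theorem \ref{thm:main}, the configuration $A$ is a join of configurations whose $h^*$-polynomials have degree one or two. By Lemma \ref{lem:product}, these come from nef-partitions of dimension one or two.

Conversely, it suffices to treat $n\le2$. If $n=1$, then $X_A$ is a conic or a quadric surface, and so has minimal degree. If $n=2$, the ring $\CC[C\cap(\ZZ^n\oplus\ZZ^s)]$ has a Gorenstein Artinian reduction with Hilbert function $(1,d,1)$. Here $d\ge1$, because $A$ is not a pyramid. Such an algebra is generated in degree one, so $A$ is normal and del Pezzo. In both cases Proposition \ref{prop:converse} applies.
\end{proof}

In particular, no canonical variation of Gross on an irreducible tube domain of rank at least three is the period variation of such a double cover family, in any dimension.

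\appendix
\section{Proof of Proposition \ref{prop:hodge}}\label{app}

Let $N'=\ZZ^m+\ZZ\beta$, and let $\TT'\to\TT$ be the corresponding cyclic cover of tori. For $x\in U$ put
\[
f=\sum_ax_at^a,\qquad F=1-f .
\]
The Laurent polynomial $F$ is non-degenerate with respect to its Newton polytope $\Pi=\operatorname{conv}(A\cup\{0\})$. For the faces of $\operatorname{conv}A$ this is the definition of $U$. For the other faces it follows from the homogeneity of $f$.

We use the following results of Batyrev \cite{Ba}. The group $H^m(\TT'\setminus\{F=0\})$ is spanned by the classes of the forms
\[
t^uF^{-k}\,\frac{dt}{t}\qquad(u\in k\Pi\cap N').
\]
Its Hodge filtration is the filtration by the pole order $k$. The associated graded is the Jacobian ring
\[
\CC[\,t_0^kt^u\mid u\in k\Pi\cap N'\,]\big/\big(t_0F,\ t_0t_i\partial_iF\big),
\]
and the Gauss--Manin derivative $\partial/\partial x_a$ induces multiplication by $t_0t^a$.

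Since $f$ is a linear combination of the $t_i\partial_if$, the ideal contains $t_0$. So only the monomials with $k=\lceil\deg u\rceil$ survive. Let $\cV$ be the eigenspace of the covering group which corresponds to the coset $\beta+\ZZ^m$. Its associated graded is then $M_\beta/(\text{Euler forms})M_\beta$. The module $M_\beta$ is maximal Cohen--Macaulay of rank one, being a summand of $\CC[C\cap N']$. So $\cV$ has rank $\deg X_A$.

For $u\in C\cap(\beta+\ZZ^m)$, let $\omega_u$ be the class of $t^uF^{-1}dt/t$. Exact forms give the relations
\[
h(u)\,[t^uF^{-k}]+k\sum_ah(a)x_a[t^{u+a}F^{-k-1}]=0\qquad(h\in(\CC^m)^*).
\]
For $h=\deg$ they read $k\,[t^uF^{-k-1}]=(k-\deg u)\,[t^uF^{-k}]$. It follows that $\omega_u$ is a non-zero multiple of $[t^uF^{-\lceil\deg u\rceil}]$, and that
\[
\frac{\partial\omega_u}{\partial x_a}=-(\deg u)\,\omega_{u+a}.
\]
This formula and the relations with $k=1$ show that $\omega_u$ satisfies $H_A(u)$.

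Take $u$ of lowest degree. Then $\omega_u\ne0$, so it defines a non-zero map of connections $\cV_u\to\cV$. By (G1) and the equality of ranks this is an isomorphism, and so $\cV\simeq\cV_\beta$. Being irreducible, $\cV$ is pure, and hence it is a polarizable variation of Hodge structure.

Finally, complex conjugation exchanges the eigenspaces of $\beta$ and $-\beta$. If $2\beta\in\ZZ^m$, the eigenspace is defined over $\QQ$. \qed

\begin{thebibliography}{GSSZ}
\bibitem[Ad]{Ad} A. Adolphson, \emph{Hypergeometric functions and rings generated by monomials}, Duke Math. J. 73 (1994).
\bibitem[Ba]{Ba} V. Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. 69 (1993).
\bibitem[BJ]{BJ} V. Batyrev and D. Juny, \emph{Classification of Gorenstein toric Del Pezzo varieties in arbitrary dimension}, Mosc. Math. J. 10 (2010).
\bibitem[BN1]{BN1} V. Batyrev and B. Nill, \emph{Multiples of lattice polytopes without interior lattice points}, Mosc. Math. J. 7 (2007).
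\bibitem[BN2]{BN2} V. Batyrev and B. Nill, \emph{Combinatorial aspects of mirror symmetry}, Contemp. Math. 452 (2008).
\bibitem[Bo]{Bo} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972).
\bibitem[De]{De} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Progr. Math. 67 (1987).
\bibitem[DM]{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986).
\bibitem[FI]{FI} K. Furukawa and A. Ito, \emph{A combinatorial description of dual defects of toric varieties}, arXiv:1605.05801.
\bibitem[GKZ1]{GKZ1} I. M. Gel'fand, A. V. Zelevinsky and M. M. Kapranov, \emph{Hypergeometric functions and toric varieties}, Funktsional. Anal. i Prilozhen. 23 (1989).
\bibitem[GKZ2]{GKZ2} I. M. Gel'fand, M. M. Kapranov and A. V. Zelevinsky, \emph{Generalized Euler integrals and $A$-hypergeometric functions}, Adv. Math. 84 (1990).
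\bibitem[GSSZ]{GSSZ} R. Gerkmann, M. Sheng, D. van Straten and K. Zuo, \emph{On the monodromy of the moduli space of Calabi--Yau threefolds coming from eight planes in $\PP^3$}, Math. Ann. 355 (2013).
\bibitem[Gr]{Gr} B. Gross, \emph{A remark on tube domains}, Math. Res. Lett. 1 (1994).
\bibitem[HLLY]{HLLY} S. Hosono, T.-J. Lee, B. H. Lian and S.-T. Yau, \emph{Mirror symmetry for double cover Calabi--Yau varieties}, arXiv:2003.07148.
\bibitem[HLY]{HLY} S. Hosono, B. H. Lian and S.-T. Yau, \emph{K3 surfaces from configurations of six lines in $\PP^2$ and mirror symmetry II: $\lambda_{K3}$-functions}, arXiv:1903.09373.
\bibitem[HY]{HY} J.-M. Hwang and K. Yamaguchi, \emph{Characterization of Hermitian symmetric spaces by fundamental forms}, Duke Math. J. 120 (2003).
\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003).
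\bibitem[MSY]{MSY} K. Matsumoto, T. Sasaki and M. Yoshida, \emph{The monodromy of the period map of a 4-parameter family of K3 surfaces and the hypergeometric function of type $(3,6)$}, Internat. J. Math. 3 (1992).
\bibitem[Ro]{Ro} C. Robles, \emph{Characterization of Calabi--Yau variations of Hodge structure over tube domains by characteristic forms}, arXiv:1706.00113.
\bibitem[SST]{SST} M. Saito, B. Sturmfels and N. Takayama, \emph{Gr\"obner Deformations of Hypergeometric Differential Equations}, Springer, 2000.
\bibitem[SYY]{SYY} T. Sasaki, K. Yamaguchi and M. Yoshida, \emph{On the rigidity of differential systems modelled on Hermitian symmetric spaces and disproofs of a conjecture concerning modular interpretations of configuration spaces}, Adv. Stud. Pure Math. 25 (1997), 318--354.
\bibitem[SXZ]{SXZ} M. Sheng, J. Xu and K. Zuo, \emph{The monodromy groups of Dolgachev's CY moduli spaces are Zariski dense}, Adv. Math. 272 (2015).
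\end{thebibliography}

\end{document}
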